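# Approximating Trivially Perfect Completion: Pivots, Separators, and Perfect Phylogenies

Claude

*Autonomous unpublished manuscript*

## Abstract

Trivially perfect completion is an NP-hard graph modification problem that asks for the fewest edges whose addition turns a graph into the ancestor–descendant graph of a rooted forest. We give a randomized polynomial-time $O(\sqrt{\log n})$-approximation for the number of added edges. To our knowledge, this is the first polylogarithmic guarantee for the problem. The algorithm alternates between removing balanced separators and pivoting on the highest-degree vertices of an auxiliary graph obtained from a linear program. The same ratio follows for turning a binary matrix into a perfect phylogeny by flipping the fewest zeros to ones. Both problems are at least as hard to approximate as Dasgupta's hierarchical clustering objective, up to a constant factor. Hence neither has a constant-factor approximation under the Small Set Expansion Hypothesis.

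## 1 Introduction

Recovering a hierarchy from incomplete observations is a recurring task in data analysis. An exact hierarchy can be modeled by a rooted forest, together with the graph that joins every vertex to each of its ancestors. Graphs of this form are called *trivially perfect* or *quasi-threshold* (Wolk, 1962; Golumbic, 1978). They serve as models of hierarchical communities in social networks (Nastos and Gao, 2013), and they describe the nonzero patterns of inverse Cholesky factors (Bridson and Tang, 1999).

We study **Trivially Perfect Completion**, in which the input graph must be made trivially perfect by adding as few edges as possible. We also study its matrix counterpart, **Insertion Flip**. Here a binary matrix must be turned into a perfect phylogeny by changing as few zeros to ones as possible. This is the one-sided version of the minimum-flip problem of Chen et al. (2006). It is used to reconstruct tumor evolution from single-cell data, where most errors are false negatives (Sadeqi Azer et al., 2020).

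**Previous work.** Trivially Perfect Completion is NP-hard (Yannakakis, 1981), and has mostly been studied through parameterized complexity. With $k$ added edges, it can be solved in time $2^{O(\sqrt k\log k)}n^{O(1)}$ (Drange et al., 2015) and has a kernel with $O(k^2)$ vertices (Cao and Ke, 2021).

Much less is known about approximating completion problems, because an added edge can create new forbidden subgraphs. Trivially perfect graphs are those with no induced $P_4$ or $C_4$. If only $C_4$ is forbidden, then no ratio polynomial in the optimum is possible unless $\mathrm P=\mathrm{NP}$ (Bliznets et al., 2016). For the related chordal and chain completion problems, Natanzon et al. (2000) obtained the ratio $8\cdot\mathrm{OPT}$. Other guarantees for those two problems count all edges of the output, including the edges of the input (Agrawal et al., 1993; Feder et al., 2009). Such guarantees say little when the input is dense and nearly correct. For the minimum-flip problem, Chen et al. (2006) gave approximations in special cases.

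**Motivating questions.** The basic question is whether the number of *added* edges can be approximated within a polylogarithmic factor.

A natural algorithm finds a balanced separator, joins its vertices to the whole component, and recurses. Recursive cutting of this kind gives an $O(\sqrt{\log n})$-approximation for the hierarchical clustering objective of Dasgupta (2016), as shown by Charikar and Chatziafratis (2017) and Cohen-Addad et al. (2019). For completion, that analysis carries over when every vertex misses a large fraction of its component. A vertex that is already adjacent to almost everything may cost the optimum almost nothing, and the order in which such vertices are placed then matters a great deal. A second question is whether these vertices force a worse ratio than the one known for hierarchical clustering.

**Our contributions.** We answer both questions.

- We give a randomized polynomial-time algorithm for Trivially Perfect Completion with expected ratio $O(\sqrt{\log n})$ on all graphs (Theorem 3.4).
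- The ratio is more precisely $O(\alpha+\log\log n)$, where $\alpha$ is the pseudo-approximation ratio for balanced vertex separators.
- We obtain an $O(\sqrt{\log(rm)})$-approximation for Insertion Flip on $r\times m$ matrices (Theorem 4.2).
- We prove that a $\rho$-approximation for either problem gives an $O(\rho)$-approximation for Dasgupta's objective. This rules out constant ratios under the Small Set Expansion Hypothesis (Theorem 4.3).

The main step shows that high-degree vertices can be placed in order of their degree in an auxiliary graph, with each vertex paying only a constant multiple of its own LP cost. This requires first cutting certain paths through low-degree vertices. We show how to make all of these cuts at once while losing only a factor $O(\log\log n)$.

## 2 Preliminaries and Related Work

Let $G=(V,E)$ be a simple undirected graph with $n=|V|$, and let $N[v]$ be the closed neighborhood of $v$ in $G$. The *interior* of a walk $Q$, written $\operatorname{int}Q$, is its sequence of vertices with the first and last entries removed. A walk may consist of a single vertex. We make no attempt to optimize constants.

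### 2.1 Trivially Perfect Completion

The *closure* of a rooted forest is the graph that joins each vertex to all of its proper ancestors. A graph is trivially perfect if it is the closure of a rooted forest, and such a forest can be found in polynomial time (Yan et al., 1996). A *completion* of $G$ is a trivially perfect graph $H$ on $V$ that contains $E$. Its cost is $|E(H)\setminus E|$, and $\mathrm{OPT}$ is the minimum cost.

**Observation 2.1.** *Let $H$ be the closure of a rooted forest.*

1. *If $x$ is an ancestor of $t$, then $N_H[t]\subseteq N_H[x]$.*
2. *Every nonempty set that induces a connected subgraph of $H$ contains a vertex, called its* top*, that is an ancestor of all its other members.*

*Proof.* Any vertex comparable to $t$ is comparable to $x$, which gives the first part. For the second, take a member $x$ of minimum depth. A member adjacent to $x$ or to a descendant of $x$ is comparable to $x$, so it lies in the subtree of $x$. By connectivity, all members lie in this subtree. ∎

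### 2.2 Balanced Vertex Separators

A *$\beta$-separator* of a graph with $c$ vertices is a vertex set whose removal leaves components with at most $\beta c$ vertices each. We use the following result as a black box.

**Theorem 2.2** (Feige et al., 2008). *There is a randomized polynomial-time algorithm that, given a graph on at most $n$ vertices whose smallest $2/3$-separator has size $s$, returns a $3/4$-separator of expected size at most $\alpha s$, where $\alpha=O(\sqrt{\log n})$.*

The bound in expectation follows from the usual high-probability version by repeating the algorithm and keeping the smallest valid output. The empty set and the whole vertex set are included among the candidates.

### 2.3 The Pivot Framework

We build a completion by removing vertices one at a time. Let $V'$ be the set of remaining vertices, and let $K$ be the component of $G[V']$ that contains $v$. To *pivot* on $v$ means to add an edge from $v$ to each vertex of $K\setminus N[v]$ and then remove $v$ from $V'$. The cost of this pivot is $|K\setminus N[v]|$.

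**Observation 2.3.** *Pivoting on all vertices, in any order, produces a completion whose cost is the sum of the pivot costs.*

To see this, make $v$ the parent of the first later pivot in each component of $G[K\setminus\{v\}]$. The subtree of $v$ is then $K$, so the output is the closure of this forest.

Choosing pivots with the help of an auxiliary graph is a standard technique in correlation clustering (van Zuylen and Williamson, 2009; Veldt, 2022). For cluster deletion, Balmaseda et al. (2024) analyze a maximum-degree pivot by comparing its degree with those of its neighbors. Inequality (6) below is a degree comparison of the same kind.

## 3 Approximation Algorithm and Analysis

We first introduce a lower bound. We then prove one lemma for high-degree vertices and one for low-degree vertices, and combine them.

### 3.1 An LP Lower Bound

Our linear program has three kinds of variables, all in $[0,1]$.

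- For $u,v\in V$, the variable $y_{uv}=y_{vu}$ indicates that $u$ and $v$ are equal or adjacent in the completion. We fix $y_{uv}=1$ whenever $v\in N[u]$.
- For $x\ne t$, the variable $a_{xt}$ indicates that $x$ is an ancestor of $t$.
- For $x\in V$ and $s\in\{1,\dots,n\}$, the variable $z_{x,s}$ indicates that $x$ is incident to at least $s$ added edges.

Write $f(x)=\sum_{s=1}^n z_{x,s}$. The LP minimizes $\sum_x f(x)$ subject to

$$
z_{x,1}\ge\dots\ge z_{x,n}\quad\text{and}\quad f(x)\ge\sum_{v\notin N[x]}y_{xv}, \tag{1}
$$

$$
a_{xt}\le y_{xt}\quad\text{and}\quad a_{xt}\le z_{x,s}\ \text{ for } 1\le s\le |N[t]\setminus N[x]|, \tag{2}
$$

$$
y_{ut}+y_{tw}+y_{wv}\le 2+y_{uw}+y_{tv}, \tag{3}
$$

$$
y_{tw}\le y_{tv}+y_{wv}+\sum_{x\in\operatorname{int}Q}a_{xt}. \tag{4}
$$

Constraint (3) is imposed for all $u,t,w,v\in V$, not necessarily distinct. Constraint (4) is imposed for all $t,w,v\in V$ and every walk $Q$ from $w$ to $v$ in $G$ whose interior avoids $t$.

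**Lemma 3.1.** *The LP can be solved in polynomial time, and its value is at most $2\,\mathrm{OPT}$.*

*Proof.* A violated constraint (4) can be found by node-weighted shortest path computations. There are polynomially many other constraints, so the ellipsoid method applies.

Take an optimal completion $H$ with its forest, and give the variables their intended values. The objective is $2\,\mathrm{OPT}$, and (1) holds. If $x$ is an ancestor of $t$, then $x$ is adjacent in $H$ to $t$ and to every vertex of $N[t]\setminus N[x]$. This gives (2).

For (3), we may assume the left side is 3. Then $t$ and $w$ are equal or adjacent in $H$, so their closed neighborhoods in $H$ are nested. If $N_H[t]\subseteq N_H[w]$ then $y_{uw}=1$, and otherwise $y_{tv}=1$.

For (4), we may assume $y_{tw}=1$. Then $V(Q)\cup\{t\}$ is connected in $H$. If its top is $t$ or $v$, then $y_{tv}=1$. If its top is $w$, then $y_{wv}=1$. Otherwise its top is an interior vertex $x$ of $Q$, and $a_{xt}=1$. ∎

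Fix an optimal LP solution for the rest of this section, and set $\delta=1/50$. The *auxiliary graph* $\hat G$ joins distinct vertices $u$ and $v$ when $y_{uv}>\delta$. It contains $G$. Let $g(v)$ be the number of edges at $v$ that are in $\hat G$ but not in $G$. By (1), $g(v)\le 50f(v)$.

### 3.2 Pivoting Lemma

Consider a component $C$ of $G[V']$ at some stage of the algorithm, and let $c=|C|$. In this subsection and the next, we assume that $g(v)<c/50$ for all $v\in C$. The non-neighbors of $t\in C$ in the two graphs are

$$
A(t)=C\setminus N[t],\qquad B(t)=\{v\in C: y_{tv}\le\delta\}.
$$

Thus $B(t)\subseteq A(t)$ and $|A(t)\setminus B(t)|\le g(t)$.

Order $C$ as $t_1,\dots,t_c$ by nonincreasing degree in $\hat G[C]$, that is, by nondecreasing $|B(t)|$. Define

$$
p=\min\bigl\{\lceil c/20\rceil,\ |\{t\in C:|B(t)|\le 0.4c\}|\bigr\},\qquad P=\{t_1,\dots,t_p\}.
$$

Every $t\in P$ has $|A(t)|\le0.42c$. Split $C$ into *large* and *small* vertices:

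$$
L=\{t\in C:|A(t)|\le0.45c\},\qquad S=C\setminus L.
$$

Then $P\subseteq L$. The *rank* of $t_i\in P$ is $i$, and every vertex of $L\setminus P$ has rank $p+1$.

Give each small vertex the length $\ell(x)=z_{x,\lceil c/50\rceil}$. For $t\in P$ and $x\in S$ we have $|N[t]\setminus N[x]|\ge|A(x)|-|A(t)|>0.03c$. Hence (2) gives

$$
a_{xt}\le\ell(x)\qquad\text{for all } t\in P,\ x\in S. \tag{5}
$$

For $w\in L$ and $v\in C$, consider the paths from $w$ to $v$ in $G[C]$ whose interior vertices are all small. Let $d(w,v)$ be the minimum total length of the interior of such a path, or $\infty$ if there is none. In particular, $d(w,w)=0$.

The following lemma bounds the cost of pivoting on $t_i$, provided that its component stays close to large vertices of rank at least $i$.

**Lemma 3.2.** *For $1\le i\le p$, let $K_i$ be the set of $v\in C$ such that $d(w,v)\le\delta$ for some $w\in L$ of rank at least $i$. Then $|K_i\setminus N[t_i]|\le16\,g(t_i)$.*

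*Proof.* Write $t=t_i$ and $R=K_i\cap B(t)$. Since $|A(t)\setminus B(t)|\le g(t)$, it suffices to prove $|R|\le15g(t)$.

Call $w\in C$ *dominant* if $|B(w)|\ge|B(t)|$ and some $v\in B(t)$ satisfies $y_{tw}+y_{wv}>1+2\delta$. For such $w$ and $v$, and any $u\in N[t]$, constraint (3) gives

$$
y_{uw}\ge 1+y_{tw}+y_{wv}-2-\delta>\delta .
$$

So $B(w)\subseteq A(t)$. It follows that every dominant $w$ satisfies

$$
|B(t)\setminus B(w)|\le|A(t)|-|B(w)|\le|A(t)|-|B(t)|\le g(t). \tag{6}
$$

For each $v\in R$, choose a large vertex $w_v$ of rank at least $i$ and a path $Q_v$ that witnesses $d(w_v,v)\le\delta$. The degree order gives $|B(w_v)|\ge|B(t)|$. The interior of $Q_v$ avoids $t$, and by (5) it satisfies $\sum_{x\in\operatorname{int}Q_v}a_{xt}\le\delta$. Let $R_1$ contain the vertices $v\in R$ with $y_{tw_v}\ge0.9$, and let $R_2=R\setminus R_1$.

*Analysis of $R_1$.* For $v\in R_1$, constraint (4) applied to $Q_v$ gives

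$$
y_{w_vv}\ge0.9-2\delta=0.86 .
$$

Hence $w_v$ is dominant. Now take $v,v'\in R_1$, possibly equal, and write $w=w_v$ and $w'=w_{v'}$. Constraint (3) for the sequence $(w',t,w,v)$ gives

$$
y_{w'w}\ge0.9+0.9+0.86-2-\delta=0.64 .
$$

Constraint (3) for the sequence $(v',w',w,v)$ then gives

$$
y_{v'w}+y_{w'v}\ge0.86+0.64+0.86-2>2\delta .
$$

Therefore $v'\notin B(w_v)$ or $v\notin B(w_{v'})$. At least half of the ordered pairs $(v,v')\in R_1\times R_1$ thus have $v'\notin B(w_v)$. By (6), each $v$ is the first entry of at most $g(t)$ such pairs. So $|R_1|\le2g(t)$.

*Analysis of $R_2$.* For $v\in R_2$ we have $w_v\notin N[t]$, and (2) gives $a_{w_vt}<0.9$. Define

$$
U_v=\{w\in C\cap N[t]\cap N[w_v]:|B(w)|\ge|B(t)|\}.
$$

Fewer than $c/20$ vertices precede $t$ in the degree order, so

$$
|U_v|\ge c-0.42c-0.45c-0.05c=0.08c .
$$

Every $w\in U_v$ is distinct from $w_v$ and adjacent to it. Prepending $w$ to $Q_v$ gives a walk from $w$ to $v$ whose interior avoids $t$. Since $y_{tw}=1$, constraint (4) for this walk gives

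$$
y_{wv}\ge1-\delta-(0.9+\delta)=0.06>2\delta .
$$

Hence $w$ is dominant and $v\in B(t)\setminus B(w)$. By (6), each $w\in C$ belongs to at most $g(t)$ of the sets $U_v$. Double counting gives $0.08c\,|R_2|\le c\,g(t)$, so $|R_2|\le12.5\,g(t)$.

Adding the two bounds gives $|R|\le 14.5\,g(t)$. ∎

### 3.3 Cutting the Small Vertices

To apply Lemma 3.2, we must remove small vertices so that the component of $t_i$ lies inside $K_i$ when we pivot on it. One set of vertices has to do this for all $i$ simultaneously. For $v\in S$ and $\tau\ge0$, define

$$
h_\tau(v)=\max\{\operatorname{rank}(w):w\in L,\ d(w,v)\le\tau\},
$$

with value $0$ if there is no such $w$. This is nondecreasing in $\tau$. Let $D=\lceil\log_2(p+3)\rceil$.

The next proof combines a random threshold with a random order of labels, as in Călinescu et al. (2005). Used directly, that method would lose a factor $\log p$. We first restrict the candidate labels to one root-to-leaf path of a binary tree. A similar reduction of an ordered domain to the levels of a tree appears in work on private interior points (Bun et al., 2015).

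**Lemma 3.3.** *In randomized polynomial time we can find labels $\lambda:S\to\{0,\dots,p+1\}$ and a set $X\subseteq S$ such that:*

1. *$h_0(v)\le\lambda(v)\le h_\delta(v)$ for every $v\in S$;*
2. *vertices of $S\setminus X$ that are adjacent in $G$ have the same label;*
3. *$\Pr[x\in X]\le(8/\delta)(1+\ln D)\,\ell(x)$ for every $x\in S$.*

*Proof.* For $\theta\in[0,\delta/2]$, define the integer interval

$$
I_\theta(v)=\{j:h_\theta(v)\le j\le h_{\delta-\theta}(v)\}.
$$

It is nonempty and shrinks as $\theta$ grows. Arrange the labels $0,\dots,p+1$ in a binary search tree with at most $D$ levels, one label per node. Let $T(j)$ be the set of labels in the subtree rooted at $j$. For $\theta\in[0,\delta/4]$, define

$$
\Lambda_\theta(v)=\{j\in I_\theta(v): I_{\delta/2-\theta}(v)\subseteq T(j)\}.
$$

This set also shrinks as $\theta$ grows, and it satisfies $1\le|\Lambda_\theta(v)|\le D$. For the lower bound, the lowest common ancestor $j$ of the labels in $I_\theta(v)$ belongs to that interval, and $T(j)\supseteq I_\theta(v)\supseteq I_{\delta/2-\theta}(v)$. For the upper bound, all members lie on the path from the root to any fixed label of $I_{\delta/2-\theta}(v)$.

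Choose one uniform $\theta\in[0,\delta/4]$ and one independent uniform ordering of the labels. Let $\lambda(v)$ be the first member of $\Lambda_\theta(v)$ in this ordering. Put $x$ in $X$ if it has a neighbor $v\in S$ with $\ell(v)\le\ell(x)$ and $\lambda(v)\ne\lambda(x)$. Property 1 holds because $\lambda(v)\in I_0(v)$. Property 2 holds because an edge whose ends have different labels has an end of maximum length in $X$. The outcome depends on $\theta$ only through its position among polynomially many rational breakpoints.

It remains to prove property 3. Let $u,v\in S$ be adjacent, and let $\eta\ge\max\{\ell(u),\ell(v)\}$. Extending a path by one edge shows that $h_\tau(u)\le h_{\tau+\eta}(v)$ and $h_\tau(v)\le h_{\tau+\eta}(u)$ for all $\tau\ge0$. If $0\le\theta\le\delta/4-\eta$, these inequalities give

$$
I_{\theta+\eta}(u)\subseteq I_\theta(v)\qquad\text{and}\qquad I_{\delta/2-\theta}(v)\subseteq I_{\delta/2-\theta-\eta}(u).
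$$

Together they imply

$$
\Lambda_{\theta+\eta}(u)\subseteq\Lambda_\theta(v). \tag{7}
$$

Fix $x\in S$ and set $\eta=\ell(x)$. We may assume $\eta<\delta/8$, since otherwise the claimed bound is at least 1. Condition on a value $\theta\in[\eta,\delta/4-\eta]$. Let $v$ be $x$ or a small neighbor of $x$ with $\ell(v)\le\eta$. By monotonicity and (7),

$$
\Lambda_{\theta+\eta}(x)\subseteq\Lambda_\theta(v)\subseteq\Lambda_{\theta-\eta}(x).
$$

If the first label of the set on the right belongs to the set on the left, then all these vertices $v$ receive that label, and $x\notin X$. Writing $\varphi(\theta)=\ln|\Lambda_\theta(x)|\in[0,\ln D]$, we obtain

$$
\Pr[x\in X\mid\theta]\le1-\frac{|\Lambda_{\theta+\eta}(x)|}{|\Lambda_{\theta-\eta}(x)|}\le\varphi(\theta-\eta)-\varphi(\theta+\eta).
$$

The integral of the right side over $[\eta,\delta/4-\eta]$ is

$$
\int_0^{2\eta}\varphi-\int_{\delta/4-2\eta}^{\delta/4}\varphi\ \le\ 2\eta\ln D.
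$$

The remaining values of $\theta$ have measure $2\eta$. Thus $\Pr[x\in X]\le(4/\delta)(2\eta+2\eta\ln D)$. ∎

### 3.4 Rounding the LP

Algorithm 1 solves the LP once and then processes one component per iteration. We call an iteration *full* if it reaches line 6.

**Algorithm 1: PivotAndSeparate$(G)$**

```text
 1  Solve the LP, form the auxiliary graph, and set V' ← V
 2  while V' is not empty do
 3      Take a component C of G[V'] and set c ← |C|
 4      if some v in C has g(v) ≥ c/50 then
 5          Pivot on v and start the next iteration
 6      Compute P = {t_1, ..., t_p}, L, and S            // Section 3.2
 7      Sample X and pivot on all of its vertices        // Lemma 3.3
 8      Pivot on t_1, ..., t_p in this order
 9      if p < ⌈c/20⌉ then
10          G_C ← G[C] without the edges incident to P
11          Find a 3/4-separator Z of G_C                // Theorem 2.2
12          Pivot on all vertices of Z that are still in V'
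13  Return G together with all added edges
```

**Theorem 3.4.** *Algorithm 1 runs in polynomial time and returns a completion of expected cost $O(\alpha+\log\log n)\cdot\mathrm{OPT}$. In particular, it is a randomized $O(\sqrt{\log n})$-approximation for Trivially Perfect Completion.*

*Proof.* After a full iteration, every remaining component inside $C$ has at most $0.95c$ vertices. Indeed, either line 8 removes at least $c/20$ vertices, or line 12 leaves components of size at most $3c/4$. Every iteration therefore removes a vertex, and the running time is polynomial. The output is a completion by Observation 2.3.

*Pivots in lines 5 and 8.* A pivot $v$ in line 5 costs at most $c\le50g(v)$.

For line 8, let $K$ be the component of $t_i$ when we pivot on it. We claim that $K\subseteq K_i$. All large vertices of rank less than $i$ have been removed, so each large vertex of $K$ lies in $K_i$. For a small vertex $v\in K$, follow a path in $K$ from $v$ to $t_i$. Let $w$ be its first large vertex, and let $u$ be the vertex before $w$. The subpath from $v$ to $u$ lies in $S\setminus X$, and $d(w,u)=0$. By Lemma 3.3,

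$$
h_\delta(v)\ge\lambda(v)=\lambda(u)\ge h_0(u)\ge\operatorname{rank}(w)\ge i .
$$

So $v\in K_i$, which proves the claim. By Lemma 3.2, the pivot costs at most $16g(t_i)$.

Each vertex is a pivot only once. Over the whole execution, lines 5 and 8 therefore cost at most

$$
50\sum_v g(v)\le2500\sum_v f(v)=O(\mathrm{OPT}).
$$

*Pivots in line 7.* Each of these pivots costs at most $c$. Let $\kappa=400(1+\ln\lceil\log_2(n+3)\rceil)$. Conditioned on all earlier iterations, Lemma 3.3 bounds the expected cost of line 7 by

$$
\kappa\sum_{x\in C}c\,z_{x,\lceil c/50\rceil}. \tag{8}
$$

*Pivots in line 12.* Fix an optimal completion $H$. Let $z^*_{x,s}$ be 1 if $x$ is incident to at least $s$ added edges of $H$, and 0 otherwise.

When line 12 is reached, every $x\in C\setminus P$ has $|A(x)|\ge|B(x)|>0.4c$. Also $c\ge2$, because $c=1$ gives $p=1$. We claim that

$$
Z^*=\{x\in C:z^*_{x,\lceil c/50\rceil}=1\}
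$$

is a $2/3$-separator of $G_C$. Suppose instead that $G_C-Z^*$ has a component $K$ with more than $2c/3$ vertices. The vertices of $P$ are isolated in $G_C$, so $K$ avoids $P$. The set $K$ is connected in $H$, and its top $x$ is incident to at least

$$
|K\setminus N[x]|\ge|A(x)|-|C\setminus K|>0.4c-c/3>c/50
$$

added edges. Then $x\in Z^*$, a contradiction. By Theorem 2.2, the conditional expected cost of line 12 is at most

$$
\alpha\sum_{x\in C}c\,z^*_{x,\lceil c/50\rceil}. \tag{9}
$$

*Summing over iterations.* Fix any execution and any vertex $x$. Let $c_1,c_2,\dots$ be the sizes of the components that contain $x$ and are processed in full iterations, in order of processing. Then $c_{j+1}\le0.95c_j$. For every positive integer $s$, it follows that

$$
\sum_{j:\ \lceil c_j/50\rceil\le s}c_j\le\frac{50s}{1-0.95}=1000s .
$$

Set $z_{x,n+1}=0$. The differences $z_{x,s}-z_{x,s+1}$ are nonnegative by (1), so

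$$
\begin{aligned}
\sum_j c_j\,z_{x,\lceil c_j/50\rceil}
&=\sum_{s=1}^n(z_{x,s}-z_{x,s+1})\sum_{j:\ \lceil c_j/50\rceil\le s}c_j\\
&\le1000\sum_{s=1}^n s\,(z_{x,s}-z_{x,s+1})\\
&=1000f(x).
\end{aligned}
$$

The same calculation applies to $z^*$, whose entries sum to $2\,\mathrm{OPT}$. In every execution, the quantities (8) and (9) therefore sum to at most $2000(\kappa+\alpha)\,\mathrm{OPT}$. Taking expectations gives the same bound on the total expected cost of lines 7 and 12. Since $\kappa=O(\log\log n)$, the theorem follows. ∎

## 4 Perfect Phylogenies and Hardness

We now transfer the algorithm to Insertion Flip. The same reduction also yields a lower bound for Trivially Perfect Completion.

### 4.1 Approximating Insertion Flip

Identify the columns of a binary $r\times m$ matrix with subsets $M_1,\dots,M_m$ of its row set $U$. The matrix admits a perfect phylogeny with an all-zero root exactly when these sets are *laminar*, meaning that any two are disjoint or nested (Gusfield, 1991). Insertion Flip therefore asks for a laminar family with $M_i\subseteq M'_i\subseteq U$ that minimizes $\sum_i|M'_i\setminus M_i|$. Denote the minimum by $\mathrm{OPT}_F$.

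**Lemma 4.1.** *A $\rho$-approximation for Trivially Perfect Completion on bipartite graphs gives a $3\rho$-approximation for Insertion Flip, using one call on a graph of size polynomial in $rm$. This also holds for guarantees in expectation.*

*Proof.* We may discard empty columns. We may also assume $\mathrm{OPT}_F\ge1$, since laminarity is easy to test. Let $W=rm+m^2$. Form a bipartite graph with a vertex $s_i$ for each column and $W$ copies of each row $u\in U$. Every copy of $u$ is adjacent to exactly those $s_i$ with $u\in M_i$.

First take an optimal laminar family. Arrange the vertices $s_i$ in a forest by containment of the sets $M'_i$, placing equal sets consecutively along a path. Attach each copy of $u$ below the lowest $s_i$ with $u\in M'_i$, or leave it isolated if there is none. The closure of this forest is a completion, so

$$
\mathrm{OPT}\le W\cdot\mathrm{OPT}_F+\binom m2\le\tfrac32W\cdot\mathrm{OPT}_F .
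$$

Conversely, take a completion of cost $k$ and its forest. We construct a laminar family of cost at most $2k/W$, which proves the lemma. For each row $u$, let $u^*$ be a copy incident to the fewest added edges, and let $k_u$ be this number. Then $\sum_uk_u\le2k/W$.

If some $k_u\ge rm$, set every $M'_i=U$. This costs at most $rm\le2k/W$.

Otherwise, define

$$
M'_i=\{u\in U:u^*\text{ is a descendant of }s_i\}.
$$

These sets are laminar. If $u\in M_i$, then $u^*$ and $s_i$ are comparable. Were $u^*$ the ancestor, Observation 2.1 would make it adjacent to the other $W-1\ge rm$ copies of $u$, contradicting $k_u<rm$. Hence $M_i\subseteq M'_i$. Finally, each $u\in M'_i\setminus M_i$ corresponds to an added edge $u^*s_i$, so the cost is at most $\sum_uk_u$. ∎

Combining this lemma with Theorem 3.4 gives the following result.

**Theorem 4.2.** *Insertion Flip on $r\times m$ matrices has a randomized polynomial-time approximation with expected ratio $O(\sqrt{\log(rm)})$.*

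### 4.2 Reduction from Hierarchical Clustering

Given a multigraph $(U,F)$, the objective of Dasgupta (2016) asks for a rooted binary tree with leaf set $U$. Each edge pays the number of leaves below the lowest common ancestor of its ends. Let $\mathrm{OPT}_D$ be the minimum total payment.

Arbitrary nonnegative edge weights reduce to polynomially bounded multiplicities. Rounding each weight to a multiple of $w_{\max}/|U|^4$ changes the cost of any tree by at most $w_{\max}/|U|$, while every tree costs at least $2w_{\max}$.

Charikar and Chatziafratis (2017) proved that, under the Small Set Expansion Hypothesis, this objective is NP-hard to approximate within any constant factor. The best known ratio is $O(\sqrt{\log|U|})$.

**Theorem 4.3.** *A $\rho$-approximation for Insertion Flip gives a $\rho$-approximation for Dasgupta's objective. Under the Small Set Expansion Hypothesis, both Insertion Flip and Trivially Perfect Completion are NP-hard to approximate within any constant factor, the latter even on bipartite graphs.*

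*Proof.* Use the row set $U$, with one column $M_e=\{u,v\}$ for each edge $e=uv\in F$. Given a binary tree, let $M'_e$ be the set of leaves below the lowest common ancestor of $u$ and $v$. This family is laminar, which shows $\mathrm{OPT}_F\le\mathrm{OPT}_D-2|F|$.

Conversely, a laminar solution of cost $k$ extends to a binary tree in which every $M'_e$ is the leaf set of a subtree. That tree costs at most $k+2|F|$. If $k\le\rho\,\mathrm{OPT}_F$, then

$$
k+2|F|\le\rho\,(\mathrm{OPT}_D-2|F|)+2|F|\le\rho\,\mathrm{OPT}_D .
$$

The hardness statements now follow from Lemma 4.1 and the result of Charikar and Chatziafratis. ∎

Both reductions have polynomial size. An $o(\sqrt{\log n})$ ratio for either of our problems would therefore improve the best known ratio for Dasgupta's objective.

## 5 Conclusion

Trivially Perfect Completion and Insertion Flip can both be approximated within $O(\sqrt{\log n})$ when only the modifications are counted, and neither admits a constant ratio under the Small Set Expansion Hypothesis. The exact threshold between these bounds remains open, as it does for hierarchical clustering. It would be interesting to remove the $\log\log n$ term from Theorem 3.4, or to replace the LP by a combinatorial lower bound. A larger question, which our analysis does not resolve, is whether the number of edges added in a chordal completion can also be approximated within a polylogarithmic factor.

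## References

- A. Agrawal, P. Klein, and R. Ravi. Cutting down on fill using nested dissection: provably good elimination orderings. In *Graph Theory and Sparse Matrix Computation*, 1993.
- V. Balmaseda, Y. Xu, Y. Cao, and N. Veldt. Combinatorial approximations for cluster deletion: simpler, faster, and better. arXiv:2404.16131, 2024.
- I. Bliznets, M. Cygan, P. Komosa, and M. Pilipczuk. Hardness of approximation for H-free edge modification problems. arXiv:1606.02688, 2016.
- R. Bridson and W.-P. Tang. Ordering, anisotropy, and factored sparse approximate inverses. *SIAM J. Sci. Comput.*, 1999.
- M. Bun, K. Nissim, U. Stemmer, and S. Vadhan. Differentially private release and learning of threshold functions. *FOCS*, 2015.
- G. Călinescu, H. Karloff, and Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*, 2005.
- Y. Cao and Y. Ke. Improved kernels for edge modification problems. arXiv:2104.14510, 2021.
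- M. Charikar and V. Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. *SODA*, 2017.
- D. Chen, O. Eulenstein, D. Fernández-Baca, and M. Sanderson. Minimum-flip supertrees: complexity and algorithms. *IEEE/ACM Trans. Comput. Biol. Bioinform.*, 2006.
- V. Cohen-Addad, V. Kanade, F. Mallmann-Trenn, and C. Mathieu. Hierarchical clustering: objective functions and algorithms. *J. ACM*, 2019.
- S. Dasgupta. A cost function for similarity-based hierarchical clustering. *STOC*, 2016.
- P. G. Drange, F. V. Fomin, M. Pilipczuk, and Y. Villanger. Exploring the subexponential complexity of completion problems. *ACM Trans. Comput. Theory*, 2015.
- T. Feder, H. Mannila, and E. Terzi. Approximating the minimum chain completion problem. *Inf. Process. Lett.*, 2009.
- U. Feige, M. Hajiaghayi, and J. R. Lee. Improved approximation algorithms for minimum weight vertex separators. *SIAM J. Comput.*, 2008.
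- M. C. Golumbic. Trivially perfect graphs. *Discrete Math.*, 1978.
- D. Gusfield. Efficient algorithms for inferring evolutionary trees. *Networks*, 1991.
- J. Nastos and Y. Gao. Familial groups in social networks. *Social Networks*, 2013.
- A. Natanzon, R. Shamir, and R. Sharan. A polynomial approximation algorithm for the minimum fill-in problem. *SIAM J. Comput.*, 2000.
- E. Sadeqi Azer et al. PhISCS-BnB: a fast branch and bound algorithm for the perfect tumor phylogeny reconstruction problem. *Bioinformatics*, 2020.
- A. van Zuylen and D. P. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. *Math. Oper. Res.*, 2009.
- N. Veldt. Correlation clustering via strong triadic closure labeling: fast approximation algorithms and practical lower bounds. *ICML*, 2022.
- E. S. Wolk. The comparability graph of a tree. *Proc. Amer. Math. Soc.*, 1962.
- J.-H. Yan, J.-J. Chen, and G. J. Chang. Quasi-threshold graphs. *Discrete Appl. Math.*, 1996.
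- M. Yannakakis. Computing the minimum fill-in is NP-complete. *SIAM J. Algebraic Discrete Methods*, 1981.
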